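\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem*{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[A Penrose inequality with positive cosmological constant]{A localized Penrose inequality with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Penrose inequality, with rigidity, for compact $3$-manifolds of scalar curvature at least $6$ that lie between a horizon and a round sphere of radius below a universal constant. No closeness to a model metric is assumed. For these radii, this answers a question of Mondal and Yau. The proof stops inverse mean curvature flow at the cosmological scale and estimates the Hawking mass of the last surface from its position alone. We also show that the inequality is false for radii between $\sqrt3/2$ and $1$, and false for arbitrarily small radii if the mean curvature is controlled only on average.
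\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{bray} bounds the area of a horizon by the mass measured at infinity. Miao \cite{miao} showed that the mass may instead be measured on a round sphere surrounding the horizon. With a positive cosmological constant, even the positivity of such a mass is delicate. It fails on the hemisphere by work of Brendle--Marques--Neves \cite{BMN}. On small spherical caps it was established recently by Zhang and Zhao (see \cite[Section 1]{MY}) and, on a larger range of radii, by Mondal and Yau \cite{MY}. The last two authors then raised the following question \cite[Section 1.7]{MY}. We normalize the cosmological constant to be $3$, and the terminology is explained below.

\begin{quest}
Let $(\Omega,g)$ be a horizon fill-in whose outer boundary has small radius $r_0$ and constant mean curvature $H$. If the horizon has area $4\pi r_h^2$, is it true that
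$$\frac{r_0}{2}\left(1-r_0^2-\frac{r_0^2H^2}{4}\right)\geq \frac{r_h}{2}\left(1-r_h^2\right)?$$
\end{quest}

Miao's inequality falls short of this by $(r_0^3-r_h^3)/2$, an error which is much larger than the right-hand side when $r_h\ll r_0^3$. In this paper we show that the answer is yes when $r_0$ is below a universal constant, and we give examples which limit how far the statement can be extended. A Penrose inequality with positive cosmological constant, for a different notion of mass, can be found in \cite{ABM}.

\subsection{Notation and definitions}

We write $R$ for the scalar curvature of a $3$-manifold and $g_0$ for the unit round metric on $S^2$. A closed surface $S$ has area $|S|=4\pi r_S^2$, outer unit normal $\nu$, mean curvature $H$, and trace-free second fundamental form $\mathring A$. Its {\em Hawking mass} is
$$m_H(S):=\frac{r_S}{2}\left(1-\frac{1}{16\pi}\int_S (H^2+4)\,dA\right).$$

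\begin{defi}
A compact connected Riemannian $3$-manifold $(\Omega,g)$ with $R\geq 6$ is a {\em horizon fill-in} of radius $r_0$ if its boundary has exactly two components $\Sigma$ and $\Gamma$, and
\begin{itemize}
\item[(i)] $\Sigma$ is isometric to $(S^2,r_0^2g_0)$ and has $H>0$;
\item[(ii)] $\Gamma$ is minimal, and the interior of $\Omega$ contains no closed embedded minimal surface.
\end{itemize}
\end{defi}

For a horizon fill-in and a number $h>0$ we set $|\Gamma|=4\pi r_h^2$ and
$$m_\Gamma:=\frac{r_h}{2}(1-r_h^2),\qquad m(h):=\frac{r_0}{2}\left(1-r_0^2-\frac{r_0^2h^2}{4}\right).$$

The Schwarzschild--de Sitter metric of mass $m$ is
$$g_m=\frac{dr^2}{V^2}+r^2g_0,\qquad V^2=1-r^2-\frac{2m}{r}.$$
It has $R=6$, and its coordinate spheres have mean curvature $2V/r$ and Hawking mass $m$. For small $m>0$, the region between the first zero of $V$ and a sphere $\{r=r_0\}$ with $V(r_0)>0$ is a horizon fill-in with $m(H)=m=m_\Gamma$.

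\subsection{Statement of the main results}

Let us first say what stands in the way of the usual proof. One attaches to $\Sigma$ the exterior $\{r\geq r_0\}$ of the metric $g_m$ with $m=m(H)$, and runs inverse mean curvature flow from $\Gamma$. The Hawking mass starts at $m_\Gamma$ and does not decrease, so it suffices to find one surface of the flow with Hawking mass at most $m$. In the asymptotically flat case this comparison is made in the limit of infinite time. Here the exterior ends at the cosmological horizon, so there is no such limit, and the surfaces need not be round at any time.

We therefore stop the flow near $r=3/4$ and prove two facts:
\begin{itemize}
\item[1)] if $r_0$ is small, the flow arrives there inside a thin shell, whatever the geometry of $\Omega$;
\item[2)] every surface which separates the two sides of that shell has Hawking mass at most $m$, with no error term.
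\end{itemize}
M\'aximo and Nunes \cite{MN} proved that coordinate spheres maximize the Hawking mass among $C^2$-small graphs. In 2) only $C^0$ information is used, and the width of the shell stays fixed as $m$ tends to zero. This leads to the main theorem.

\begin{thm}\label{main}
There is a universal constant $\delta>0$ with the following property. Let $(\Omega,g)$ be a horizon fill-in of radius $r_0\leq\delta$, and suppose that $H\geq h$ on $\Sigma$ for a constant $h>0$. Then
$$m(h)\geq m_\Gamma.$$
Equality holds if and only if $(\Omega,g)$ is isometric to the region $\{r_h\leq r\leq r_0\}$ of Schwarzschild--de Sitter space of mass $m(h)$.
\end{thm}

The constant $\delta$ comes from a compactness argument. Mondal and Yau pose their question on an explicit interval, roughly $r_0\leq 0.055$, and we have not shown that $\delta$ can be taken that large.

Let $\overline H$ be the average of $H$ over $\Sigma$. Miao's inequality holds with $\overline H$ in place of a pointwise bound, and so does the positivity theorem \cite[Theorem 1.2]{MY}, which states that $m(\overline H)\geq0$ for small $r_0$. One would expect the same of Theorem \ref{main}. The next result shows that this is false, and also that some restriction on the radius is needed.

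\begin{thm}\label{examples}\hfill
\begin{itemize}
\item[a)] For every $0<r_0<1$ there is a horizon fill-in of radius $r_0$ with $m(\overline H)<m_\Gamma$. The ratio $m(\overline H)/m_\Gamma$ can be made arbitrarily close to $(1-r_0^2)^{1/2}$.
\item[b)] For every $\sqrt3/2<r_0<1$ there is a horizon fill-in of radius $r_0$ with $H$ constant and $m(H)<m_\Gamma$.
\end{itemize}
\end{thm}

Section \ref{proof} deduces Theorem \ref{main} from facts 1) and 2). Fact 2) is proven in Section \ref{shell}. Section \ref{flow} collects what we need from \cite{HI} and proves fact 1). The examples of Theorem \ref{examples} are constructed in Section \ref{off}.

\section{Proof of the main theorem}\label{proof}

We begin with a standard consequence of the definition.

\begin{lemm}\label{top}
In a horizon fill-in, $\Gamma$ is the unique surface of least area in its homology class mod $2$, and so $r_h<r_0$. Every closed surface has even intersection number with every closed curve.
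\end{lemm}

\begin{proof}
The boundary of $\Omega$ has $H\geq0$. Hence each nonzero class in $H_2(\Omega;\Z_2)$ has an area minimizer, and every minimizer is a smooth embedded minimal surface. By the maximum principle, each of its components lies in the interior or is a component of $\partial\Omega$. The only possibility is $\Gamma$. Thus $[\Gamma]$ is the only nonzero class, and closed curves can be pushed off $\Gamma$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Let $\varepsilon_0$ be given by Proposition \ref{hawking}, and let $\delta\leq1/20$ be given by Theorem \ref{round} for $\varepsilon=\varepsilon_0/2$. Set $m=m(h)$, and note that $m<r_0/2\leq 1/40$.

We may assume $m>0$. Otherwise, by lowering $h$ we could make $m(h)$ positive and smaller than $m_\Gamma$, and this would contradict the case $m>0$.

Fix a cutoff function $0\leq\chi(r)\leq1$ which equals $1$ for $r\leq 4/5$ and $0$ for $r\geq 9/10$. Attach to $\Omega$ along $\Sigma$ the manifold $[r_0,\infty)\times S^2$ with the metric
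\begin{equation}\label{ext}
\frac{dr^2}{1-\chi(r)(r^2+2m/r)}+r^2g_0 .
\end{equation}
Using normal coordinates on both sides of $\Sigma$, we obtain a manifold $N$ with a continuous metric, still called $g$. It equals $g_m$ for $r_0\leq r\leq 4/5$ and is Euclidean near infinity. The mean curvature of $\Sigma$ is $h$ when computed from outside and at least $h$ when computed from inside.

For each small $\eta>0$ there is a smooth metric $g^\eta$ on $N$ such that
\begin{itemize}
\item $g^\eta=g$ except at points of $\Omega$ within distance $\eta$ of $\Sigma$;
\item $|g^\eta-g|\leq\eta$;
\item $R(g^\eta)\geq 6-\eta$ on $\Omega\cup\{r\leq4/5\}$.
\end{itemize}
To get it, first make the mean curvature inequality strict by a $C^2$-small conformal change of $g|_\Omega$ which is supported near $\Sigma$ and has factor $1$ on $\Sigma$. Then apply \cite[Theorem 5]{BMN}, taking for the second metric the continuation of $g_m$ across $\Sigma$. Given two metrics which agree along a boundary, the first with strictly larger mean curvature, that construction interpolates from the first to the second in an arbitrarily thin collar. The result is $C^0$-close to both, and its scalar curvature is at least the smaller of the two scalar curvatures, up to an arbitrarily small error.

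Let $u$ be the weak inverse mean curvature flow in $(N,g^\eta)$ starting from $\Gamma$, with surfaces $\Sigma_t$ as in Section \ref{flow}. The surface $\Sigma_0$ has $H=0$ and has the least area among surfaces enclosing $\Gamma$. The radial retraction of $(N,g)$ onto $\Omega$ does not increase area, so Lemma \ref{top} gives
\begin{equation}\label{start}
|\Sigma_0|\to|\Gamma|\quad\mbox{and}\quad m_H(\Sigma_0)\to m_\Gamma\quad\mbox{as }\eta\to0 .
\end{equation}

Let $t_\eta$ be the value of $u$ at a fixed point of $\{r=3/4\}$. By Theorem \ref{round},
$$|u-t_\eta-2\log(4r/3)|\leq\varepsilon_0/2\quad\mbox{on }\{r\geq1/2\}.$$
On $\Omega\cup\{r\leq1/2\}$ the function $u$ is bounded by its maximum on $\{r=1/2\}$. Therefore
\begin{equation}\label{inshell}
\Sigma_t\subset\{|r-3/4|<\varepsilon_0\}\quad\mbox{for }\ t_\eta-\varepsilon_0/2\leq t\leq t_\eta,
\end{equation}
and these surfaces separate the two sides of the shell. The surfaces of the flow are outer minimizing, so $e^t|\Sigma_0|=|\Sigma_t|\leq4\pi$ for $t\leq t_\eta$. In particular $t_\eta$ stays bounded as $\eta\to0$. Lemma \ref{geroch} now gives
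\begin{equation}\label{almost}
m_H(\Sigma_{t'})\geq m_H(\Sigma_t)-C\eta\quad\mbox{for }\ 0\leq t\leq t'\leq t_\eta,
\end{equation}
with $C$ independent of $\eta$. By Proposition \ref{hawking},
$$m\geq m_H(\Sigma_{t_\eta})\geq m_H(\Sigma_0)-C\eta .$$
We let $\eta\to0$ and use \eqref{start}.
\end{proof}

\subsection{The case of equality}

The Schwarzschild--de Sitter regions give equality. Conversely, suppose that $m=m_\Gamma$. Take $\eta_j\to0$, and write $u_j$, $\Sigma_t^j$, $t_j$ for the objects above. We may assume $t_j\to t_*$. By \eqref{start}, \eqref{almost} and Proposition \ref{hawking},
\begin{equation}\label{const}
\sup_{0\leq t\leq t_j}|m_H(\Sigma^j_t)-m|\to0 .
\end{equation}
Note also that $2m<r-r^3$ for $r_h<r\leq4/5$, by concavity.

\medskip
{\em Step 1: passing to the limit.} Away from $\Sigma$ the functions $u_j$ are locally uniformly Lipschitz. Near $\Sigma$ we use the oscillation argument familiar from quasiconformal mappings \cite{gehring}. Since the Hawking mass is positive, the coarea formula gives
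$$\int_{\{u_j<t_j\}}|\nabla u_j|^3=\int_0^{t_j}\int_{\Sigma^j_t}H^2\,dA\,dt\leq16\pi t_j .$$
On concentric coordinate balls $B_s$ near $\Sigma$, the maximum principle and Morrey's inequality on spheres give
$$(\osc_{B_s}u_j)^3\leq(\osc_{\partial B_s}u_j)^3\leq Cs\int_{\partial B_s}|\nabla u_j|^3$$
for almost every $s$. Integrating against $ds/s$, we find $(\osc_{B_s}u_j)^3\leq C/|\log s|$ for small $s$. Hence a subsequence converges locally uniformly to a continuous function $u$. It is a weak solution on $N\setminus\Sigma$ and obeys the maximum principle on $N$. From now on $\Sigma_t=\partial\{u<t\}$.

\medskip
{\em Step 2: the flow outside $\Omega$.} Let $T=\max_\Sigma u<t_*$. For almost every $t\in(T,t_*)$, the surfaces $\Sigma^j_t$ converge in $C^1$ to $\Sigma_t\subset\{r>r_0\}$. Thus $\Sigma_t$ is connected and $|\Sigma_t|=e^t|\Gamma|$. By \eqref{const} and lower semicontinuity of $\int H^2$, we also have $m_H(\Sigma_t)\geq m$.

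For $t$ close to $t_*$, \eqref{inshell} and Proposition \ref{hawking} then show that $\Sigma_t$ is a coordinate sphere. By Lemma \ref{geroch} the Hawking mass equals $m$ on all of $(T,t_*)$, and these surfaces are equidistant from each other. So they are all coordinate spheres. As $t\downarrow T$ they converge to
$$S=\{r=r_he^{T/2}\},\qquad r_he^{T/2}\geq r_0 .$$
In particular $T>0$. We have $u=T$ on $S$ and $u\leq T$ inside $S$.

\medskip
{\em Step 3: every point of $S$ is a limit of points where $u<T$.} If not, $u\equiv T$ on the inner side of $S$ near some point. The mean curvature of $S$ computed from that side is positive. So we can push $S$ inward near the point and obtain a region $F$ with $|\partial F|<|S|$, outside of which $u\geq T$. Apply \eqref{minimize} to $u_j$ and $F$ for $T<t<t_*$. The coarea formula gives
$$|\Sigma_t^j|\leq|\partial F|+4\pi(t-T)+o(1).$$
Letting $j\to\infty$ and then $t\downarrow T$, we get $|S|\leq|\partial F|$, a contradiction.

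It follows that $S=\Sigma$. Otherwise $S$ lies in $\{r>r_0\}$, where $\partial\{u<T\}$ is an embedded $C^1$ surface containing $S$. Then $u<T$ on a coordinate sphere just inside $S$. The maximum principle gives $u<T$ on $\Sigma$, which contradicts the definition of $T$.

\medskip
{\em Step 4: the flow inside $\Omega$.} We now know that $u=T$ on $\Sigma$ and $r_he^{T/2}=r_0$. For $t<T$ and $j$ large, the sets $\{u_j<t\}$ stay a fixed distance away from $\Sigma$. By uniqueness $\Sigma^j_t=\Sigma_t$, and \eqref{const} gives $m_H(\Sigma_t)=m$. Moreover $\Sigma_0=\Gamma$ by Lemma \ref{top}. Lemma \ref{geroch} shows that $\{u<T\}$ is isometric to the region $\{r_h\leq r<r_0\}$ of $g_m$.

The normal exponential map of $\Gamma$ extends to $r=r_0$. There it gives an immersed sphere of area $4\pi r_0^2=|\Sigma|$, whose image is the frontier of $\{u<T\}$. This image contains $\Sigma$ by Step 3, so it equals $\Sigma$. Hence $\{u<T\}$ is open and closed in $\Omega\setminus\Sigma$, and the isometry extends to all of $\Omega$. This completes the proof of Theorem \ref{main}. \qed

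\section{Hawking mass of surfaces in a thin shell of Schwarzschild--de Sitter space}\label{shell}

Throughout this section the ambient metric is $g_m$.

\begin{prop}\label{hawking}
There is $0<\varepsilon_0<1/20$ such that the following holds for all $0<m\leq1/30$. Let $S\subset\{|r-3/4|\leq\varepsilon_0\}$ be a closed embedded $C^1$ surface with weak mean curvature in $L^2$, homologous to a coordinate sphere. Then
$$m_H(S)\leq m.$$
If equality holds and $S$ is connected, then $S$ is a coordinate sphere.
\end{prop}

The proof uses the isoperimetric inequality for sets of half volume to bound a Willmore energy from below, an idea due to Ros \cite{ros}.

\begin{proof}
Define $z$ by $dz=dr/(rV)$, so that $g_m=r^2(dz^2+g_0)$. With primes denoting $d/dz$,
\begin{equation}\label{ode}
r'=rV,\qquad V^2+r^2=1-\frac{2m}{r},\qquad V'+r^2=\frac mr .
\end{equation}
We regard $S$ as a surface in the full cylinder $(\R\times S^2,dz^2+g_0)$. In this metric, let $d\mu$ be its area element and $2\kappa$ its mean curvature, and put $c=\langle\nu,\partial_z\rangle$ and $s^2=1-c^2$. All integrals below are over $S$ with respect to $d\mu$ unless indicated. The first variation formula for the vector field $\phi(z)\partial_z$ reads
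\begin{equation}\label{first}
\int\phi's^2=2\int\phi\,\kappa c .
\end{equation}

The metric $\sech^2(z-z_0)(dz^2+g_0)$ is the unit $3$-sphere with two points removed. By continuity, there is $z_0$ between $\min_Sz$ and $\max_Sz$ for which $S$ bounds half of its volume. We translate $z$ so that $z_0=0$, and then $|z|\leq C\varepsilon_0$ on $S$. Set
$$\alpha:=\int\sech^2z-4\pi,\qquad\beta:=\int(\kappa-c\tanh z)^2 .$$
The isoperimetric inequality on $S^3$ gives $\alpha\geq0$. Taking $\phi=\tanh z$ in \eqref{first}, we find
$$\int(\kappa^2+c^2)=4\pi+\alpha+\beta .$$

With respect to $g_m$ we have $H=2(\kappa+Vc)/r$ and $dA=r^2d\mu$. Using \eqref{first} with $\phi=V$, and then \eqref{ode},
\begin{align*}
\frac14\int_S(H^2+4)\,dA&=\int\left(\kappa^2+V's^2+V^2c^2+r^2\right)\\
&=4\pi+\alpha+\beta-m\int\frac{2c^2-s^2}{r}.
\end{align*}
Consequently
\begin{equation}\label{identity}
\frac{8\pi}{r_S}\left(m_H(S)-m\right)=mF-\alpha-\beta,\qquad F:=\int\frac{2c^2-s^2}{r}-\frac{8\pi}{r_S}.
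\end{equation}

It remains to bound $F$ by $\alpha$ and $\beta$. Let $r_1$ and $V_1$ be the values of $r$ and $V$ at $z=0$, and let $Y=r_1/r$. The inequality $2/x+x^2\geq3$, with $x=r_S/r_1$, gives
$$\frac{8\pi r_1}{r_S}\geq12\pi-\int Y^{-2}=\int\left(3\sech^2z-Y^{-2}\right)-3\alpha .$$
Hence
$$r_1F\leq\int(ac^2+bs^2)+3\alpha,$$
where
$$a=2Y+Y^{-2}-3\sech^2z,\qquad b=-Y+Y^{-2}-3\sech^2z .$$
Since $Y=1-V_1z+O(z^2)$, we have, uniformly in $m$,
$$a=3(1+V_1^2)z^2+O(|z|^3),\qquad b=-3+O(|z|).$$
Moreover $V_1^2\leq1-r_1^2=7/16+O(\varepsilon_0)$. We can thus fix $\varepsilon_0$ so that, on $S$,
$$a\leq\frac92z^2,\qquad b\leq-\frac{29}{10},\qquad 2z\tanh z\geq\frac{39}{20}z^2 .$$

Now take $\phi=z$ in \eqref{first} and use $2xy\geq-x^2/5-5y^2$:
$$\int s^2=2\int c^2z\tanh z+2\int zc\,(\kappa-c\tanh z)\geq\frac74\int z^2c^2-5\beta .$$
It follows that
$$r_1F\leq\frac{18}{7}\left(\int s^2+5\beta\right)-\frac{29}{10}\int s^2+3\alpha\leq13(\alpha+\beta)-\frac3{10}\int s^2 .$$
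Because $m/r_1\leq1/20$, identity \eqref{identity} yields
$$\frac{8\pi}{r_S}\left(m_H(S)-m\right)\leq-\frac{7}{20}(\alpha+\beta)-\frac{3m}{10r_1}\int s^2\leq0 .$$
Equality forces $s=0$, and then $z$ is locally constant on $S$.
\end{proof}

\section{Inverse mean curvature flow on manifolds with a Schwarzschild--de Sitter exterior}\label{flow}

In this section $N$ carries a smooth metric which equals \eqref{ext} on $\{r\geq r_0\}$, with $0<m<r_0/2$, and for which $\Gamma$ is minimal. To apply the results of \cite{HI}, we fill in $\Gamma$ by a compact manifold and take that manifold as the initial set. We use the following facts.

\begin{itemize}
\item[(F1)] \cite[Section 1 and Theorem 3.1]{HI} There is a proper, locally Lipschitz weak solution $u\geq0$ of
$$\dv\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|$$
on $N$ with $u=0$ on $\Gamma$. For $t>0$ the surface $\Sigma_t=\partial\{u<t\}$ is $C^{1,\alpha}$ and outer minimizing. Its weak mean curvature is bounded, and equals $|\nabla u|$ for almost every $t$. The surface $\Sigma_0=\partial\{u>0\}$ is $C^{1,1}$, has $H=0$, and has the least area among surfaces enclosing $\Gamma$. We have $|\Sigma_t|=e^t|\Sigma_0|$. For every region $F\subset\{u<t\}$ containing a neighborhood of $\Gamma$,
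\begin{equation}\label{minimize}
|\Sigma_t|\leq|\partial F|+\int_{\{u<t\}\setminus F}|\nabla u| .
\end{equation}
\item[(F2)] \cite[Theorem 2.2 and Lemma 4.2]{HI} On a compact domain, a weak solution attains its maximum and its minimum on the boundary. Two flows of precompact sets which are nested at one time stay nested. In particular, such flows are unique.
\item[(F3)] \cite[Theorems 2.1 and 3.1]{HI} We have $|\nabla u|(x)\leq C/\sigma$ whenever the ball $B_\sigma(x)$ avoids $\Gamma$ and has bounded geometry after rescaling to unit size. The constant depends only on these bounds. A locally uniform limit of locally uniformly Lipschitz weak solutions, for smoothly converging metrics, is a weak solution. Almost all level surfaces converge locally in $C^1$.
\item[(F4)] \cite[Proposition 7.2]{HI} Up to an additive constant, the only weak solution on $\R^3\setminus\{0\}$ with compact level sets is $2\log|x|$.
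\end{itemize}

The next lemma is Geroch monotonicity in the form proven by Huisken and Ilmanen, with the cosmological term included as in \cite{BGH}.

\begin{lemm}\label{geroch}
For almost every $t$ the surface $\Sigma_t$ is connected, and for $0\leq t_1<t_2$,
\begin{multline*}
m_H(\Sigma_{t_2})-m_H(\Sigma_{t_1})\\
\geq\int_{t_1}^{t_2}\frac{|\Sigma_t|^{1/2}}{(16\pi)^{3/2}}\int_{\Sigma_t}\left(2|\nabla\log H|^2+|\mathring A|^2+R-6\right)dA\,dt .
\end{multline*}
Suppose in addition that $R\geq6$ on $\{t_1<u<t_2\}$, and that $m_H(\Sigma_t)=m$ and $2m<r_{\Sigma_t}-r_{\Sigma_t}^3$ for $t_1<t<t_2$. Then $\{t_1<u<t_2\}$ is isometric to an annulus in $g_m$, with the $\Sigma_t$ as coordinate spheres.
\end{lemm}

\begin{proof}
By (F2), the sets $\{u<t\}$ and $\{u>t\}$ are connected. For almost every $t$ their common boundary is $\Sigma_t$. If it were disconnected, some closed curve would cross one of its components exactly once, and Lemma \ref{top} excludes this. Thus $\Sigma_t$ has Euler characteristic at most $2$. The inequality now follows from \cite[Formula 5.8]{HI}, after subtracting from the usual Hawking mass the quantity $4(|\Sigma_t|/16\pi)^{3/2}$, whose derivative is $6(|\Sigma_t|/16\pi)^{3/2}$.

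For the second statement we follow \cite[Section 8]{HI}. The mean curvature is constant on almost every $\Sigma_t$. Taking limits from below and from above, it is constant on every $\Sigma_t$ and on every $\partial\{u>t\}$, so these surfaces are smooth. The value of the Hawking mass shows that this constant is $2V(r)/r>0$ at $r=r_{\Sigma_t}$. A jump would produce a piece with $H=0$. Hence there are no jumps, and the flow is smooth, with metric $H(t)^{-2}dt^2+g_t$.

Since $\mathring A=0$, we have $\partial_tg_t=g_t$. The equation
$$H\partial_tH=-\frac{H^2}{2}-\mathrm{Ric}(\nu,\nu)$$
shows that $\mathrm{Ric}(\nu,\nu)$ is constant on each surface. As $R=6$, the Gauss equation shows that $g_t$ has constant curvature. Substituting $H=2V/r$, we find that this curvature is $r^{-2}$. In terms of $r$, the metric is $g_m$.
\end{proof}

The proof applies equally to a weak flow by closed connected surfaces which is defined only outside one of its level sets. This is the situation in Step 2 of Section \ref{proof}.

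We now show that a flow coming out of a small region is almost centered when it reaches unit scale. It is essential that the estimate does not depend on the metric in $\Omega$.

\begin{thm}\label{round}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, such that $r_0\leq\delta$ implies
$$\osc_{\{r\geq1/2\}}(u-2\log r)\leq\varepsilon .$$
\end{thm}

\begin{proof}
We adapt the blow-down argument of \cite[Section 7]{HI}. For $\rho>r_0$ set $\omega(\rho)=\osc_{\{r=\rho\}}u$. The function $2\log r$ is a smooth solution of the flow in the metric \eqref{ext}. By (F2), the region bounded by $\{r=\rho\}$ is contained in $\{u<t\}$ when $t>\max_{\{r=\rho\}}u$, and it contains $\{u<t\}$ when $t\leq\min_{\{r=\rho\}}u$. Comparing with the flow of this region, we get
\begin{equation}\label{omega}
\osc_{\{r\geq\rho\}}(u-2\log r)=\omega(\rho).
\end{equation}

On $\{r\geq3r_0\}$ we have $2m/r\leq1/3$, so the metric \eqref{ext} has uniformly bounded geometry at scale $r$. By (F3),
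\begin{equation}\label{grad}
|\nabla u|\leq C/r\ \mbox{ on }\{r\geq4r_0\},\qquad\omega(4r_0)\leq C,
\end{equation}
with $C$ universal.

Suppose the theorem fails for some $\varepsilon$ along a sequence with $r_0\to0$. Rescale each exterior so that the sphere $\{r=\sqrt{r_0}\}$ has unit radius. The rescaled metrics converge smoothly on compact sets to the Euclidean metric on $\R^3\setminus\{0\}$.

By \eqref{omega}, \eqref{grad} and (F3), after subtracting constants a subsequence of the solutions converges to a weak solution $v$ with $|v-2\log|x||\leq C$. Its level sets are compact, so $v-2\log|x|$ is constant by (F4). Hence $\omega(\sqrt{r_0})\to0$ along the subsequence. In view of \eqref{omega}, this is a contradiction.
\end{proof}

\section{Off-center black holes}\label{off}

The examples of Theorem \ref{examples} are obtained by placing a very small black hole away from the center of a spherical cap. Let $D\subset S^3\subset\R^4$ be the open geodesic ball with center $o$ and radius $\rho<\pi/2$, where $\sin\rho=r_0$. Let $\bar g$ be the round metric, $x$ the position vector in $\R^4$, and
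$$\mathcal C=\{\lambda y\,|\,\lambda>0,\ y\in D\}$$
the open cone over $D$.

We need to solve the linearized scalar curvature equation with compact support, as in the work of Corvino \cite{corvino}. On the sphere this can be done by hand.

\begin{lemm}\label{linear}
Let $U\subset D$ be open and connected, and let $q\in C_c^\infty(U)$ satisfy $\int qx=0$. Then there is a smooth symmetric $2$-tensor $k$, compactly supported in $U$, with $DR_{\bar g}(k)=q$.
\end{lemm}

\begin{proof}
In terms of $T=k-(\tr k)\bar g$, which determines $k$, the equation is
$$\dv\dv T+\tr T=q.$$
Take $o$ on the positive $x_4$-axis and use the coordinates $y_i=x_i/x_4$ for $i=1,2,3$. For every function $F(y)$,
$$\nabla^2(x_4F)+x_4F\bar g=x_4\,\partial_i\partial_jF\,dy_i\,dy_j .$$
Put $S^{ij}dy=x_4T^{ij}dV$ and $\hat q\,dy=x_4q\,dV$. Testing against $x_4F$ turns the equation into $\partial_i\partial_jS^{ij}=\hat q$. By hypothesis, $\hat q$ is orthogonal to the affine functions of $y$.

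On a connected open set, every compactly supported function with integral zero is the divergence of a compactly supported vector field. Thus $\hat q=\partial_iX^i$. Since $\int X^i\,dy=-\int y_i\hat q\,dy=0$, we also have $X^i=\partial_jS^{ij}$. The symmetric part of $S$ is a solution.
\end{proof}

\begin{prop}\label{build}
Let $p\in D$ and $\psi\in C^\infty(\partial D)$, and set
$$P=\frac1{4\pi}\int_{\partial D}\psi\,x\,dA .$$
If $P-p\in\mathcal C$, then for all small $\varepsilon>0$ there is a horizon fill-in of radius $r_0$ with $H=2\cot\rho-4\varepsilon\psi$ and
$$m_\Gamma=2\varepsilon+o(\varepsilon),\qquad m(\overline H)=2\varepsilon\langle P,o\rangle+o(\varepsilon).$$
\end{prop}

\begin{proof}
Let $L=-\Delta-3$, and let $s$ be the distance to $p$. Fix a small $\lambda>0$, and choose a smooth function $\varphi$ on $\overline D\setminus\{p\}$ with
$$\varphi=\frac{1-100s^2}{\sin s}\ \mbox{ for }s\leq\lambda,\qquad\varphi=0\ \mbox{ and }\ \partial_\nu\varphi=-\psi\ \mbox{ on }\partial D .$$
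Set $f=L\varphi$ on $\overline D\setminus\{p\}$. For $s\leq\lambda$ we have
\begin{equation}\label{pole}
0<\varphi\leq\frac2s,\qquad f=\frac{196+400s^2}{\sin s}\geq\frac{196}{s}.
\end{equation}
By making the second normal derivative of $\varphi$ sufficiently negative, we also arrange that $f>0$ near $\partial D$. Since $Lx=0$, Green's formula gives
$$\int_Dfx=4\pi(P-p)\in\mathcal C .$$

We claim that there is a smooth function $\tilde f>0$ on $\overline D\setminus\{p\}$ which equals $f$ near $p$ and near $\partial D$, and has $\int\tilde fx=\int fx$. Let $\zeta$ be a cutoff function which equals $1$ near $\{p\}\cup\partial D$ and is supported in a thin neighborhood of that set. For small $\tau>0$, the function $f_1=\zeta f+\tau(1-\zeta)$ is positive and has small integral. Hence $\xi=\int(f-f_1)x$ still lies in $\mathcal C$. We obtain $\tilde f$ by adding to $f_1$ a suitable multiple of a nonnegative function in $C_c^\infty(D\setminus\{p\})$ which is rotationally symmetric about $\xi/|\xi|$.

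By Lemma \ref{linear}, there is $k$ with compact support in $D\setminus\{p\}$ and $DR_{\bar g}(k)=8(\tilde f-f)$. Decrease $\lambda$ so that $k=0$ for $s\leq\lambda$, and define
$$g=(1+\varepsilon\varphi)^4\bar g+\varepsilon k .$$
The boundary $\partial D$ is round of radius $r_0$ and has $H=2\cot\rho-4\varepsilon\psi$. If $\overline\psi$ is the average of $\psi$, then
$$m(\overline H)=2\varepsilon r_0^2\,\overline\psi\cos\rho+O(\varepsilon^2)=2\varepsilon\langle P,o\rangle+O(\varepsilon^2).$$

For $s\leq\lambda$ the metric is rotationally symmetric, and the sphere at distance $s$ from $p$ has area radius $(1+\varepsilon\varphi)^2\sin s$. Its mean curvature has the sign of
$$(1+\varepsilon\varphi)\cos s+2\varepsilon\varphi'\sin s=\cos s-\varepsilon\left(\frac1s+O(s)\right).$$
The largest zero of this function in $(0,\lambda]$ is $s_\varepsilon=\varepsilon+o(\varepsilon)$. We set
$$\Omega=\overline D\cap\{s\geq s_\varepsilon\},\qquad\Gamma=\{s=s_\varepsilon\}.$$
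Then $\Gamma$ is minimal, $r_h=4\varepsilon+o(\varepsilon)$, and $m_\Gamma=2\varepsilon+o(\varepsilon)$.

The spheres with $s_\varepsilon<s\leq\lambda$ have positive mean curvature. The rest of $\Omega$ is foliated by geodesic spheres of $\bar g$ whose centers move linearly from $p$ to $o$ while their radii grow linearly from $\lambda$ to $\rho$. For small $\varepsilon$, these have positive mean curvature for $g$ as well. By the maximum principle, the interior of $\Omega$ contains no closed minimal surface.

It remains to check the scalar curvature. On $\{s\geq\lambda\}$,
$$R=6+\varepsilon\left(8L\varphi+DR_{\bar g}(k)\right)+O(\varepsilon^2)=6+8\varepsilon\tilde f+O(\varepsilon^2)>6 .$$
On $\{s_\varepsilon\leq s\leq\lambda\}$, the function $v=\varepsilon\varphi$ lies in $[0,2]$. So \eqref{pole} gives
\begin{align*}
(1+v)^5(R-6)&=8\varepsilon f-6\left((1+v)^5-1-5v\right)\\
&\geq8\varepsilon f-696v\geq\frac{(1568-1392)\,\varepsilon}{s}>0 .\qedhere
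\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $d\in(0,\rho)$ be the distance from $p$ to $o$.

a) The four components of $x$ are linearly independent on $\partial D$, so $P$ can be prescribed arbitrarily. Take $P=p+\tau o$ with $\tau>0$. Proposition \ref{build} applies, and $m(\overline H)/m_\Gamma\to\cos d+\tau$ as $\varepsilon\to0$. Now choose $d$ close to $\rho$ and $\tau$ small.

b) Here $\rho>\pi/3$. The vector $o-p$ makes an angle $(\pi-d)/2$ with $o$, and this angle is less than $\rho$ when $d$ is close to $\rho$. Thus $o-p\in\mathcal C$. Since $\mathcal C$ is open, $Mo-p\in\mathcal C$ for some $M<1$. The constant function $\psi=M/(r_0^2\cos\rho)$ has $P=Mo$. Proposition \ref{build} then gives horizon fill-ins with constant $H$ and $m(H)/m_\Gamma\to M<1$.
\end{proof}

\end{document}
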